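\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}
\title{Tame and Wild Symmetric Algebras with a Spherical Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the tame symmetric algebras having an infinite Galois covering by a symmetric category with two-dimensional endomorphism rings, with no assumption on the quiver, the relations or the characteristic. The covering is described by a ribbon graph, and the algebra is a deformation of a quotient of a skewed-gentle algebra. Finite coverings are included, apart from seven root lattices and one series of Cartan matrices.
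\end{abstract}

\section{Introduction}
By Drozd's theorem \cite{Drozd}, every finite dimensional algebra over an algebraically closed field is tame or wild. Determining the tame symmetric algebras is a central open problem (see \cite{Survey}). The tame blocks of group algebras were described by Erdmann \cite{Erdmann}, and the standard algebras of polynomial growth by Skowro\'nski \cite{Poly}. Here an algebra is standard if it has a simply connected Galois covering.

Beyond polynomial growth, the published classifications restrict the quiver or the relations. Duffield \cite{Duffield} treated the symmetric special multiserial algebras, extending Benson's work on radical cube zero \cite{Benson}. Erdmann and Skowro\'nski treated the algebras of generalised quaternion type with a 2-regular quiver \cite{GQT}. They also introduced hybrid algebras \cite{Hybrid}, a tame class containing the Brauer graph algebras and the weighted surface algebras \cite{WSA}. Tame trivial extensions of monomial algebras are characterised in \cite{FX}.

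All of these point to ribbon graphs as the source of tame symmetric algebras. We show that the ribbon graph can be recovered from tameness alone, provided the algebra has a covering in which every projective has a two-dimensional endomorphism ring. Such a covering exists for every standard symmetric algebra, every positively graded one and every Brauer configuration algebra. It also exists for the weighted surface algebras of simplicial triangulations with weights one. We do not settle the whole problem: we say nothing about algebras without such a covering, and we leave aside certain finite coverings, specified in Definition~\ref{Small}.

Section~\ref{Main} states the theorem. In Section~\ref{Prelim} we show that tameness makes all graded Cartan matrices positive semidefinite. This is our only test for wildness; a test on the unit circle for monomial algebras appears in \cite{FX}. In Section~\ref{Graph} we obtain a graph by realising the projectives as roots. This idea is due to Cameron, Goethals, Seidel and Shult \cite{CGSS}, and was used for Euler forms by Barot and de la Pe\~na \cite{BP}. Section~\ref{Parallel} deals with parallel edges, and Section~\ref{Relations} finds the cyclic orderings and the relations. In Section~\ref{Tame} we prove tameness by a degeneration modelled on those of \cite{WSA}. The proof is assembled in Section~\ref{Proof}.

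\section{The Classification Theorem}\label{Main}
Throughout, $K$ is an algebraically closed field. The algebra $A$ is basic, connected and finite dimensional, and maps are composed from left to right.

\begin{defn}\label{Small}
A connected locally bounded $K$-category $S$ is \emph{spherical} if $\dim S(x,x)=2$ for all $x$, and there are linear forms $\tr\colon S(x,x)\to K$ such that the pairings $\langle a,b\rangle=\tr(ab)$ on $S(x,y)\times S(y,x)$ are perfect and satisfy $\tr(ab)=\tr(ba)$. A \emph{spherical covering} of $A$ is a Galois covering $S\to S/G=A$ with $S$ spherical.

Put $c_{xy}=\dim S(x,y)$. We call $S$ \emph{exceptional} if it is finite and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The form $(c_{xy})$ is positive semidefinite, and modulo its radical is a root lattice of type $\mathbb A_1$, $\mathbb A_2$, $\mathbb A_3$, $\mathbb D_4$, $\mathbb E_6$, $\mathbb E_7$ or $\mathbb E_8$.
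\item The objects fall into pairs, with $c_{xy}=0$ within a pair and $c_{xy}=1$ between pairs.
\end{enumerate}
\end{defn}

Let $\Gamma$ be a connected, locally finite graph without loops and with at least five vertices. Some vertices are called \emph{petals}, and the others \emph{ordinary}. A petal meets exactly two edges $e_+,e_-$, called \emph{twins}, and both join it to the same ordinary vertex. All other edges are \emph{ordinary}. The \emph{positions} at an ordinary vertex $v$ are the ordinary edges and the pairs of twins at $v$. We suppose that they are cyclically ordered. If $v$ has at least two positions, then a position together with its successor is a \emph{corner}.

The quiver of $\Gamma$ has the edges of $\Gamma$ as vertices. For each corner, it has an arrow from each edge in the first position to each edge in the second. We write $B_v(x,y)$ for the path from $x$ to $y$ around $v$ whose intermediate twins are positive. In particular, $B_v(x,x)$ is a full turn. For an arrow $\gamma\colon y\to x$ at $v$, put $\bar\gamma=B_v(x,y)$.

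Faces are traced as follows. A corner ending at an ordinary edge is followed by the corner starting at that edge at its other end. A corner ending at a pair of twins is followed by the next corner at the same vertex. A face closing after two corners is a \emph{bigon}, and one closing after three is a \emph{triangle}. Thus a triangle has either three ordinary sides, or two parallel sides and a pair of twins.

\begin{defn}
A spherical category $S$ is a \emph{surface category} if its objects are the edges of such a $\Gamma$, and maps can be assigned to the arrows so that the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item There are no non-zero maps between twins. For all other $x\ne y$, the paths $B_v(x,y)$, with $v$ a common end, form a basis of $S(x,y)$. Every full turn is non-zero.
\item If $\alpha$ enters an ordinary edge and $\beta$ leaves it at the other end, then $\alpha\beta=0$, unless $\alpha,\beta$ lie on a triangle $\alpha\beta\gamma$. In that case $\alpha\beta\in K\bar\gamma$.
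\item Two paths of arrows $x\to e_+\to y$ and $x\to e_-\to y$ are equal, unless they lie on a triangle with third arrow $\gamma$. In that case their difference lies in $K\bar\gamma$.
\end{enumerate}
\end{defn}

Without twins, these are the relations of hybrid algebras \cite{Hybrid} with all multiplicities one. Multiplicities and loops appear on dividing by $G$.

\begin{thm}\label{Result}
Let $S\to A$ be a spherical covering, where $S$ is not exceptional (for instance, $S$ is infinite). The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $A$ is tame.
\item For every finite full subcategory of $S$, every $\mathbb Z/N$-grading of it with the endomorphism rings in degree zero, and every $q\in\mathbb C$ with $q^N=1$, the matrix
\[C(q)=\Big(\sum_d q^d\dim S(x,y)_d\Big)_{x,y}\]
is positive semidefinite.
\item $S$ is a surface category.
\item $A$ degenerates to a quotient of a skewed-gentle algebra.
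\end{enumerate}
\end{thm}

\begin{cor}\label{Standard}
Let $A$ be symmetric, with a connected Galois covering $R\to R/G=A$ whose quiver has no oriented cycles. Suppose $G$ is not virtually cyclic. Then $A$ is tame if and only if it is the quotient of a surface category by a group acting freely on objects and $R$ is a covering of that category with infinite cyclic group. In this case $A$ satisfies \textup{(iv)}.
\end{cor}

\section{Preliminaries}\label{Prelim}
\subsection{Representation Type}
We count representation-finite algebras as tame, and use the following known facts.
\begin{enumerate}[label=(T\arabic*)]
\item A locally bounded category is tame if and only if all its finite full subcategories are tame \cite{DS2}. A Galois covering of a tame category is tame \cite{DS1}.
\item An algebra with a tame degeneration is tame \cite{Geiss}. In particular, a filtered algebra is tame if its associated graded algebra is.
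\item Over a tame algebra, a family of $d$-dimensional modules over an irreducible variety has an isomorphism class of codimension at most $d$ (see \cite{Pena}).
\item Skewed-gentle algebras, not necessarily finite dimensional, and hence their quotients, are tame \cite{Clans,GP}.
\end{enumerate}
We use skewed-gentle algebras in their basic form. Each special vertex is doubled, and the two paths of length two through its copies are identified.

\subsection{Spherical Categories}
Let $S$ be spherical. For distinct objects we abbreviate $S(x,y)S(y,z)$ to $xyz$, and similarly for longer products. By duality, the condition $xyz\neq0$ is invariant under cyclic rotation. The radical of $S(x,x)$ is one-dimensional and annihilates all radical maps. Thus a closed path of radical maps is zero if its trace is zero, and any longer path containing it is zero.

\begin{lem}\label{Triangular}
Let $A$ be symmetric and not simple, and let $R\to R/G=A$ be a connected Galois covering without oriented cycles. Then $G$ has a central element $\zeta$ of infinite order such that $R/\langle\zeta\rangle\to A$ is a spherical covering.
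\end{lem}
\begin{proof}
The socle of the projective $R(x,-)$ lies at $g_xx$ for a unique $g_x\in G$. Let $a\colon x\to y$ be irreducible. The annihilator of $\rad^2A$ is homogeneous and is orthogonal to $\rad^2A$ under a symmetrising form $\tr$. So it contains a homogeneous $b$ with $\tr(ab)=\tr(ba)\neq0$. Both $ab$ and $ba$ lie in the socle, whence $g_x=g_y$. Thus $g_x=\zeta$ is constant. It is central because $g_{hx}=hg_xh^{-1}$.

If $R(x,\zeta^ix)\ne0$, then $R(\zeta^ix,\zeta x)\neq0$. As there are no oriented cycles, $\zeta$ has infinite order and $i\in\{0,1\}$, and both spaces $R(x,x)$ and $R(x,\ze ta x)$ are one-dimensional. The form $\tr$ restricts to the endomorphism rings of $R/\langle\zeta\rangle$. The resulting pairings are perfect because $\tr$ is non-zero on each socle.
\end{proof}

\begin{exam}
If $A$ is positively graded with $A_0$ semisimple, then its $\mathbb Z$-covering has no oriented cycles. This applies to any Brauer configuration algebra: give the arrows at a vertex $v$ a degree inversely proportional to the product of its valency and multiplicity. Such an algebra also has a spherical covering given by the universal multiplicity-free covering tree of its configuration. This covering is infinite whenever the configuration has a cycle or two vertices of multiplicity greater than one. The sporadic cases (iii) and (iv) of \cite[Theorem 2.1]{Duffield} are exceptional in our sense, of types $\mathbb E$ and $\mathbb D_4$.
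\end{exam}

\begin{lem}\label{Positive}
A tame spherical category satisfies condition \textup{(ii)} of Theorem~\ref{Result}.
\end{lem}
\begin{proof}
We first show that the Cartan form $C$ of a tame symmetric algebra is positive semidefinite. Suppose $C(g,g)<0$, where $g=[P_0]-[P_1]$ for projectives $P_0,P_1$. Regard $f\in\Hom(P_1^b,P_0^b)$ as a two-term complex. In the homotopy category, $\Hom(f,f[-1])$ is dual to $\Hom(f,f[1])$, so
\[b^2C(g,g)=\dim\Hom(f,f)-2\dim\Hom(f,f[1]).\]
The last dimension is the codimension of the orbit of $f$. Every orbit therefore has codimension at least $b^2/2$. Maps with isomorphic cokernels lie in one orbit, and the cokernels have dimension at most $b\dim P_0$. For large $b$ this contradicts (T3).

A grading as in (ii) defines a $\mathbb Z/N$-covering of the subcategory. This covering is symmetric, and it is tame by (T1). Its Cartan matrix is unitarily equivalent to $\bigoplus_{q^N=1}C(q)$.
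\end{proof}

When we specify a grading, $S(y,x)$ is graded dually to $S(x,y)$, and all spaces not mentioned have degree zero. It then suffices to check that products through three distinct objects are homogeneous. By \emph{odd} we refer to a $\mathbb Z/2$-grading, tested at $q=-1$.

\section{The Underlying Graph}\label{Graph}
\begin{assumption}
In Sections~\ref{Graph}--\ref{Relations}, $S$ is spherical, satisfies (ii), and is not as in Definition~\ref{Small}(a).
\end{assumption}

\begin{lem}\label{Roots}
The objects of $S$ are the edges of a connected, locally finite graph $\Gamma$ without loops and with at least five vertices. Moreover, $c_{xy}$ is the inner product of roots attached to $x$ and $y$, as follows. The vertices index an orthonormal basis $(\varepsilon_v)$, and each is ordinary or a petal. An edge between ordinary vertices $v,w$ has root $\varepsilon_v+\varepsilon_w$. All edges at a petal $b$ join it to one ordinary vertex $a$, and have roots $\varepsilon_a\pm\varepsilon_b$, with both signs occurring. Automorphisms of $S$ induce automorphisms of $\Gamma$.
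\end{lem}
\begin{proof}
Modulo the radical of the form, each finite connected set of objects spans an irreducible root lattice. Each root represents only finitely many objects, as $S$ is locally bounded. So the rank is unbounded if $S$ is infinite.

In all cases the lattice is therefore an increasing union of lattices $\mathbb A_n$ ($n\geq4$) or $\mathbb D_n$ ($n\geq5$). These embed in a standard lattice $\mathbb Z^{(I)}$, uniquely up to signed permutations of the basis. This gives roots $\pm\varepsilon_i\pm\varepsilon_j$, and the claim about automorphisms.

Suppose $\varepsilon_b$ occurs with both signs. Since all $c_{xy}\geq0$, the roots involving $b$ are $\varepsilon_a\pm\varepsilon_b$ for a single signed basis vector $\varepsilon_a$, and $-\varepsilon_a$ does not occur. Call such $b$ petals, and change signs so that the remaining basis vectors occur positively.
\end{proof}

Distinct edges are \emph{parallel}, written $x\parallel y$, if $c_{xy}=2$. We shall often \emph{enlarge} a connected subgraph with at most four vertices, by adding an edge that leads to a new vertex. Such an edge is attached at an ordinary vertex.

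For an object $z$ and distinct $x,y$ with $c_{zx}=c_{zy}=1$, write $x<_zy$ if $zxy\neq0$. This is a partial order. It is transitive because the spaces $S(z,-)$ involved are one-dimensional, and antisymmetric because $zxyx=0$.

\begin{lem}\label{Comparable}
Let $c_{zx}=c_{zy}=1$. Then $x$ and $y$ are comparable under $<_z$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $x\parallel y$.
\item $c_{xy}=1$, and $x,y,z$ have a common vertex.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $zxy=zyx=0$.

(a) On $\{x,y,z\}$, make $S(z,y)$ odd. For $C(-1)$, the vector $x-y$ has norm zero and inner product $2$ with $z$. This contradicts (ii).

(b) Enlarge $\{x,y,z\}$ by an edge $r$. Then $r$ meets exactly one of $x,y,z$, or all three. In the second case $<_r$ is not total on them, for otherwise a non-zero product through $r,x,y,z$ would orient the triple. So in both cases, after renaming $x,y,z$, we have $rxy=ryx=0$. Make $S(x,y)$ odd. Now $x+y-z$ has norm zero and odd inner product with $r$, contradicting (ii).
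\end{proof}

\begin{lem}\label{Cycle}
Suppose that on a finite set of at least two objects we have lines $H_{xy}\subseteq S(x,y)$, for $x\neq y$, with $\langle H_{xy},H_{yx}\rangle\neq0$ and $H_{xy}H_{yu}\subseteq H_{xu}$ for distinct $x,y,u$. Suppose that any three objects have a non-zero product in some order. Then there is a cyclic ordering of the set for which the product of the lines around a full turn is non-zero. Each $H_{xy}$ is the product along this ordering from $x$ to $y$.
\end{lem}
\begin{proof}
Fix $z$. As above, the condition $H_{zx}H_{xy}\neq0$ defines a partial order on the other objects, and it is total by hypothesis. The product from $z$ along this chain is non-zero. Close it up using the pairing.
\end{proof}
The same proof applies to lines which are subquotients of the spaces $S(x,y)$, when composition and pairing descend to them.

\section{Parallel Edges}\label{Parallel}
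Let $x\parallel y$ have ends $v,w$. An edge $z$ with $c_{zx}=1$ is \emph{external}, at the end which it shares with $x$. By Lemma~\ref{Comparable}, exactly one of $xzy$ and $yzx$ is non-zero. Call this line $\ell(z)$. Two external edges are \emph{on the same side} if their lines lie in the same one of $S(x,y)$ and $S(y,x)$. External edges exist, since $\{x\}$ can be enlarged.

\begin{lem}\label{Lines}
Let $z\neq z'$ be external.
\begin{enumerate}[label=(\alph*)]
\item If $c_{zz'}=0$ and they are on opposite sides, then $\ell(z)\perp\ell(z')$.
\item Suppose they are at the same end and $c_{zz'}\neq0$. If they are on the same side, then $\ell(z)=\ell(z')$. Otherwise $\ell(z)\not\perp\ell(z')$.
\item If they are at different ends, then $\ell(z)\ne\ell(z')$.
\item If their roots are $\varepsilon_v\pm\varepsilon_b$ for a petal $b$, then they are on the same side.
\end{enumerate}
\end{lem}
\begin{proof}
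(a) The pairing of the two lines factors through $S(z,z')=0$.

(b) By Lemma~\ref{Comparable}, $z$ and $z'$ are comparable under $<_x$ and under $<_y$. Suppose both lines lie in $S(x,y)$ and $z<_xz'$. Then $\ell(z')=xzz'y\subseteq\ell(z)$.

Now suppose $xzy\neq0$ and $yz'x\neq0$. If $z'<_xz$, then $xz'zy\neq0$, contrary to $xz'y=0$. So $z<_xz'$, and likewise $z'<_yz$. Thus $z'xz$ and $zyz'$ are non-zero. If $c_{zz'}=1$, it follows that $xzyz'x\neq0$, as required.

Suppose instead that $z\parallel z'$ and $xzyz'x=0$. Give $S(x,z)$, $S(z,y)$, $S(y,z')$ and $S(z',x)$ degree $1$. In $S(x,y)$ and $S(z,z')$, give the lines $xzy$ and $zyz'$ degree $2$, and give complements degree $-2$. The assumed orthogonality puts $yz'x$ and $z'xz$ in degree $2$, so this is a grading. In the order $x,z,y,z'$, the matrix $C(q)$ is circulant with first row $(2,q,q^2+q^{-2},q^{-1})$. For $q=e^{i\varphi}$ it has the eigenvalue $2\sin\varphi\,(2\sin\varphi-1)$. This is negative for $\varphi=\pi/12$.

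(c) Suppose $z$ is at $v$, $z'$ is at $w$, and $\ell(z)=\ell(z')=\ell\subseteq S(x,y)$. Enlarge $\{x,z,z'\}$ until it has five vertices, and let $Z$ consist of $z,z'$ and the new edges.

A new edge $r$ at $v$ has $c_{rz}=1$ and $c_{rz'}=0$. By (a) and (b) it cannot be on the other side, so $\ell(r)=\ell$. The same holds at $w$. We may therefore grade $\{x,y\}\cup Z$ by making a complement of $\ell$ odd. For $C(-1)$, the vector $x+y$ has norm $4$ and pairs with $Z$ as $2(\varepsilon_v+\varepsilon_w)$ does. Hence (ii) forces the projection of $\varepsilon_v+\varepsilon_w$ onto the span of $Z$ to have norm at most $1$. Here and below, norm means squared length.

The roots of a tree span the orthogonal complement of a vector with entries $\pm1$ on its vertices. Either $Z$ is a tree on five vertices with $v,w$ at distance two, or it consists of trees on two and three vertices separating $v$ from $w$. The norm of the projection is $2-\frac45$ or $\frac12+\frac23$ respectively, a contradiction.

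(d) Otherwise $\ell(z)\perp\ell(z')$ by (a). Enlarge $\{x,z\}$ by an edge $r$, and suppose that $r$ is on the side of $z$. If $r$ is at $v$, then (b) gives $\ell(r)=\ell(z)$ and $\ell(r)\not\perp\ell(z')$, which is absurd. If $r$ is at $w$, then $\ell(r)\perp\ell(z')$ by (a). So $\ell(r)=\ell(z)$, contradicting (c).
\end{proof}

\begin{lem}\label{Twins}
Each petal meets exactly two edges.
\end{lem}
\begin{proof}
Suppose $x\parallel y$ and $f$ join the petal to $a$, and $c_{xf}=0$. Enlarge $\{x\}$ three times. The new edges form a tree $Z$ on four vertices, containing $a$. By Lemma~\ref{Lines}(b), its edges at $a$ give at most one line on each side, and two such lines are not orthogonal. So we can split $S(x,y)$ into an even and an odd line in such a way that all these lines are even. For $C(-1)$, the vector $x+y+f$ has norm $6$ and pairs with $Z$ as $3\varepsilon_a$ does. The projection of $3\varepsilon_a$ has norm $27/4>6$, contradicting (ii).
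\end{proof}

From now on the two edges at a petal are called twins, and we declare one of them positive. In particular, parallel edges are ordinary.

\begin{lem}\label{Class}
Let $P$ be the set of all edges between $v$ and $w$, and suppose $|P|\geq3$. There are cyclic orderings of $P$ at $v$ and at $w$, and decompositions $S(x,y)=H^v_{xy}\oplus H^w_{xy}$ into lines for $x\ne y$ in $P$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The lines $H^v$ are as in Lemma~\ref{Cycle} for the ordering at $v$, and similarly for $w$. All products of an $H^v$ with an $H^w$ are zero.
\item If $z$ is external at $v$, then $<_z$ is obtained by cutting the ordering at $v$, say between $x_0$ and its successor $y_0$. For every pair in $P$, the line $\ell(z)$ is an $H^v$. The only possible exception is the pair $x_0,y_0$, when $x_0$ is the successor of $y_0$ at $w$. In that case $\ell(z)$ is a complement of $H^w_{x_0y_0}$. The same holds with $v,w$ interchanged.
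\end{enumerate}
\end{lem}
\begin{proof}
Fix an external edge $z$, say at $v$, and order $P$ by $<\;=\;<_z$. Let $I_{xy}\subseteq S(x,y)$ be the annihilator of $S(z,x)$, and put $J_{xy}=xzy$. If $x<y$, then $I_{xy}$ is a line and $J_{xy}=0$. If $x>y$, then $I_{xy}=S(x,y)$ and $J_{xy}$ is a line. Both families are stable under composition, $I_{xy}=J_{yx}^\perp$, and $IJ=JI=0$. So composition and pairing descend to the lines $N_{xy}=I_{xy}/J_{xy}$.

\emph{Any three objects $x<y<u$ have a non-zero product in $N$.} Suppose not. Choose $a_{xy},a_{yu}$ outside $I$, and put $a_{xu}=a_{xy}a_{yu}$. Give these maps degree $0$, and give $I_{xy},I_{yu},I_{xu}$ degree $1$. The product $S(x,y)\times S(y,u)\to S(x,u)$ is homogeneous, since $I_{xy}I_{yu}=0$. The product $xuy$ is zero: $a_{xu}S(u,y)$ contains a closed path at $y$ properly, and $I_{xu}S(u,y)$ pairs to zero with $S(y,x)$ by hypothesis. So we have a grading, and $C(q)$ has $1+q$ in each entry above the diagonal. For $q=e^{i\pi/3}$ its determinant is $-1$, a contradiction.

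By Lemma~\ref{Cycle} we get a cyclic ordering, which we assign to $w$, and maps $\beta\in I$ between successive objects whose full product is non-zero. Let $H^w$ be spanned by the paths in these maps. For consecutive $x<x'$ choose $a_{xx'}$ spanning $(H^w_{x'x})^\perp$. It lies outside $I$. Let $H^v_{xy}$ be spanned by the product of the $a$'s if $x<y$, and be $J_{xy}$ if $x>y$. Each of the two families is closed under composition.

We arrange that $H^v_{xy}\perp H^w_{yx}$. This is clear if $x>y$, or if $x,y$ are consecutive. Otherwise, observe that any product $\beta a$ lies in $I$ and is orthogonal to $H^w$, so it lies in $J$ (or is zero). Since $IJ=0$, orthogonality follows whenever the path spanning $H^w_{yx}$ has length at least two. If this path is a single $\beta$, add to it an element of $J_{yx}$ to achieve orthogonality. This changes no longer path in the $\beta$'s, and none of the $a$'s. Closure and orthogonality now show that all mixed products have zero pairing with everything. This proves (a).

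Let $r$ be any external edge, with $x_1<_r\dots<_rx_n$. Composition with $S(r,x_i)$ gives a non-zero functional on $S(x_i,x_{i+1})$. Mixed products vanish and $n\geq3$. Hence either all these functionals kill $H^w$, or all kill $H^v$. In the first case we say that $r$ \emph{follows} $H^v$, and in the second that it follows $H^w$.

Suppose $r$ follows $H^v$. Then $<_r$ is a cut of the ordering at $v$. For $i<j$, the functional on $S(x_i,x_j)$ is non-zero on $H^v$. It kills $H^w$ if $i>1$ or $j<n$, as one sees by composing with $H^v_{x_1x_i}$ or $H^v_{x_jx_n}$. For $(i,j)=(1,n)$ it also kills $H^w$, if this line factors through another object of $P$. Dually, this is the statement about lines in (b).

It remains to show that external edges follow their own end, as $z$ does. Suppose two edges at different ends follow the same family. Some successive pair in that cyclic ordering is cut by neither. For this pair their lines are equal, contradicting Lemma~\ref{Lines}(c).

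Suppose two edges at the same end, not twins, follow different families. Choose a pair which is the exception for neither. Their lines then contradict Lemma~\ref{Lines}(b). Finally, twins follow the same family, by comparison with a third external edge obtained by enlarging.
\end{proof}

Now let $P$ be any class of at least two parallel edges. If $|P|=2$ it has a unique cyclic ordering at each end. A \emph{gap} is a pair $x,y\in P$, together with a labelling of the ends, such that within $P$ the edge $y$ succeeds $x$ at $v$, and $x$ succeeds $y$ at $w$. If $|P|=2$ there are two gaps.

An external edge \emph{lies in} this gap if it is at $v$ with line in $S(x,y)$, or at $w$ with line in $S(y,x)$. Its \emph{point} is the line $\ell$ or $\ell^\perp$ in $S(x,y)$ respectively. By Lemma~\ref{Lines}(a), (b) and (d), edges in one gap and at the same end have the same point. The only possible exception is a pair of twins which are alone in their gap.

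\begin{prop}\label{Split}
For all $x\parallel y$, with ends $v,w$, there are decompositions $S(x,y)=H^v_{xy}\oplus H^w_{xy}$ such that the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item $H^v_{xy}\not\perp H^v_{yx}$, and products through three distinct parallel edges are as in Lemma~\ref{Class}(a).
\item $H^v_{xy}\perp H^w_{yx}$, unless this is a gap containing external edges at both ends.
\item If $z$ is external at $v$ and $\ell(z)\subseteq S(x,y)$, then $\ell(z)=H^v_{xy}$, except possibly when $z$ is a negative twin whose gap contains only $z$ and its twin. In that case we still have $\ell(z)\neq H^w_{xy}$ and $\ell(z)\not\perp H^v_{yx}$.
\end{enumerate}
The lines depend only on $S$ and the choice of positive twins, except for the lines $H^v_{xy}$ and $H^w_{yx}$ of an empty gap.
\end{prop}
\begin{proof}
For $|P|\geq3$, start from Lemma~\ref{Class}. For each non-empty gap, define or redefine two lines, using only ordinary edges and positive twins. Let $H^v_{xy}$ be the point of an edge of the gap at $v$ if there is one, and otherwise the point of an edge at $w$. Let $H^w_{yx}$ be the annihilator of the point of an edge at $w$ if there is one, and otherwise of an edge at $v$.

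If $|P|\geq3$, then by Lemma~\ref{Class}(b) this changes a generator of $H^v_{xy}$ by an element of $H^w_{xy}$. The latter is a path through all of $P$. It is orthogonal to $H^v_{yx}$, and its products with maps to or from third objects of $P$ are zero. The same applies to $H^w_{yx}$, so (L1) survives.

If $|P|=2$, then points from different gaps give different lines of $S(x,y)$, by Lemma~\ref{Lines}(b), (c) and (d). For an empty gap, choose $H^v_{xy}$ different from the points of the other gap, and put $H^w_{yx}=(H^v_{xy})^\perp$. This gives the decompositions and (L1). In both cases (L2) and (L3) follow from the construction.

For the last claim, let $|P|\geq3$. The trilinear form $\tr(abc)$ on three edges of $P$ is a sum of one term of rank one for each end at which they are cyclically ordered. Such a decomposition is unique, and the external edges identify the ends. So the orderings are intrinsic. If $x,y$ is not a gap, then a third edge lies between $x$ and $y$ at $v$, or between $y$ and $x$ at $w$. The corresponding term determines $H^v_{xy}$ and $H^w_{yx}$. In a non-empty gap the definition is intrinsic.
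\end{proof}

\section{Cyclic Orderings and Relations}\label{Relations}
\begin{prop}\label{Surface}
$S$ is a surface category.
\end{prop}
\begin{proof}
\emph{Step 1: the orderings.} Fix an ordinary vertex $v$, and consider the ordinary edges and positive twins at $v$. Put $H^v_{xy}=S(x,y)$ if $c_{xy}=1$, and use Proposition~\ref{Split} if $x\parallel y$. By (L1) and (L3), these lines are closed under composition. Any three objects have a non-zero product, by Lemma~\ref{Comparable}, (L1) and (L3). So Lemma~\ref{Cycle} orders the positions at $v$ cyclically. We assign to each arrow $x\to y$ at $v$ a generator of $H^v_{xy}$, or of $S(x,y)$ if $x$ or $y$ is a negative twin.

Twins $e_+,e_-$ are oriented in the same way with respect to any other $x,y$ at $v$ with $c_{xy}\neq0$. For $x\parallel y$ this is Lemma~\ref{Lines}(d). If $c_{xy}=1$ and both $xe_+y$ and $ye_-x$ are non-zero, then $xe_+ye_-x\neq0$, although $S(e_+,e_-)=0$. Thus either twin may be used in any position. Starting at a twin and using (L3) for arrows between parallel edges, we see that every turn around $v$ is non-zero, whichever twins it passes through. This proves (S1).

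\emph{Step 2: the relation \textup{(S3)}.} Consider the two paths $x\to e_\pm\to y$ at $v$. They are non-zero. They are proportional unless $x\parallel y$ and the twins are alone in a gap. In that case they lie on a triangle with third arrow $\gamma$. By (L3) they are then proportional, and non-zero, modulo $H^w_{xy}=K\bar\gamma$.

For each pair of twins, rescale one arrow leaving $e_-$ so that (S3) holds when $x$ and $y$ are not negative twins. Where two pairs $e,e'$ are adjacent, rescale $e_-\to e'_-$ so that (S3) holds for the paths $x\to e_\pm\to e'_-$ with $x$ not negative. The remaining instances have source a negative twin. They follow from these by multiplying on the left by an arrow, since the resulting paths are non-zero.

\emph{Step 3: the relation \textup{(S2)}.} Let $\alpha\colon x\to y$ be an arrow at $v$, and $\beta\colon y\to z$ an arrow at the other end $w$ of the ordinary edge $y$.

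If $z=x$, the face is a bigon. It is an empty gap, so $\alpha\beta=0$ by (L2). If $x,y,z$ are distinct and parallel, then $\alpha\beta=0$ by (L1).

Suppose $x\parallel y$ and $z$ is external. Then $\alpha\beta=0$ if and only if $\alpha\perp\ell(z)$. No edge lies between $x$ and $y$ at $v$. So (L2) and (L3) give this orthogonality, unless $z$ is a negative twin and the twins are alone in the gap. In that case the face is a triangle, and $\alpha\beta\in S(x,z)=K\bar\gamma$. The case where $y\parallel z$ and $x$ is external is dual.

Finally, suppose neither $x$ nor $z$ is parallel to $y$, and $\alpha\beta\neq0$. Then $x$ and $z$ share a third ordinary vertex $u$, and $\alpha\beta$ spans $KB_u(x,z)$. Let $\gamma\colon z\to z'$ be an arrow at $u$, with $z'$ not a negative twin. If $z'=x$, the face is a triangle and we are done.

Otherwise $\alpha\beta\gamma$ spans $KB_u(x,z')$, so $\beta\gamma\neq0$ and $z'$ meets $y$. By the previous cases, $z'$ is not parallel to $z$. Hence $z'\parallel x$, and $\beta\gamma$ spans $KB_v(y,z')$. But then $\alpha\beta\gamma$ also spans $KB_v(x,z')$, contradicting (S1).
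\end{proof}

\section{Tameness of Surface Categories}\label{Tame}
Let $S$ be a surface category. Call bigons and triangles \emph{small} faces. Call a vertex \emph{interior} if it has corners and all of them lie in small faces. Let $n_v$ be the number of positions at $v$.

We give each corner a positive rational weight. At an interior vertex, each corner has weight $1/n_v$. At any other vertex, a corner in a small face has weight $1/(100n_v)$, and the remaining corners share the rest of a total weight $1$ equally. Arrows inherit the weights of their corners. The weights are invariant under automorphisms of the ordered graph.

\begin{lem}\label{Weights}
Every small face has total weight less than $1$.
\end{lem}
\begin{proof}
Say that two parallel edges enclose a \emph{lens} if they bound a bigon, a triangle containing twins, or two triangles around a vertex with two positions. They cannot enclose a lens on both sides, since $\Gamma$ has at least five vertices.

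If a lens has $k$ corners at an interior end $v$, then $n_v\geq k+2$. Indeed, otherwise the remaining corner at $v$ lies between the two parallel edges, and its face is a second lens. A non-interior vertex contributes at most $1/100$ to any small face. So a bigon has weight at most $\frac13+\frac13$, and a triangle containing twins has weight at most $\frac24+\frac13$.

Now take a triangle with three ordinary sides. Suppose one of its vertices is interior with $n_v=2$. Then it is half of a lens, and each of its other two vertices has $n_v\geq4$ if interior. If both were interior with $n_v=4$, the faces beyond the lens would close up, leaving $\Gamma$ with at most four vertices. So the weight is at most $\frac12+\frac14+\frac15$.

Otherwise each interior vertex of the triangle has $n_v\geq3$. If all three were interior with $n_v=3$, then the three neighbouring faces would be triangles with a common apex, and $\Gamma$ would be the complete graph on four vertices. So the weight is at most $\frac13+\frac13+\frac14$.
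\end{proof}

Filter $S$ by the spans of the paths of weight at least $d$.

\begin{lem}\label{Graded}
The identities, one full turn at each edge and the paths $B_v(x,y)$ give a basis of $\gr S$. In $\gr S$, the products in \textup{(S2)} and the differences in \textup{(S3)} vanish. Moreover, $S$ is tame.
\end{lem}
\begin{proof}
The path $\bar\gamma$ has weight $1$ minus the weight of $\gamma$. By Lemma~\ref{Weights}, the right-hand sides in (S2) and (S3) are therefore heavier than the left-hand sides. The two full turns at an edge are proportional and have equal weight, and longer paths around a vertex vanish.

Only finitely many non-zero paths start at a given object. Descending induction on the weight now shows that every path is a combination of the listed basis elements of at least the same weight. This proves the first two claims.

So $\gr S$ is a quotient of a skewed-gentle category, whose special vertices are the pairs of twins. It is tame by (T4). Applying (T2) to finite full subcategories, and then (T1), shows that $S$ is tame.
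\end{proof}

\begin{prop}\label{Degenerate}
Let $S$ be non-exceptional and satisfy \textup{(ii)}, and let $G$ act freely on its objects with finitely many orbits. Then $S/G$ degenerates to a quotient of a skewed-gentle algebra.
\end{prop}
\begin{proof}
Use the structure constructed in Proposition~\ref{Surface}. The graph and its cyclic orderings are intrinsic, so $G$ acts on them.

An element interchanging two twins fixes a position at their ordinary vertex. It therefore fixes all the positions there. As it fixes no edge, all these positions are pairs of twins, and $S$ is as in Definition~\ref{Small}(b). This is excluded. Hence $G$ acts freely on corners and on pairs of twins, and we may choose the positive twins $G$-invariantly.

By Proposition~\ref{Split}, $G$ then permutes the lines spanned by the arrows, except possibly for the arrows of bigons. An arrow of a bigon is determined up to a scalar and the addition of a multiple of $\bar\gamma$, where $\gamma$ is the other arrow. The path $\bar\gamma$ is heavier, by Lemma~\ref{Weights}. So $G$ preserves the filtration, and it permutes the lines spanned by the arrows in $\gr S$.

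Consider the rescalings of the arrows of $\gr S$ for which the two paths in (S3) remain equal. Any two differ by a unique scalar for each corner and a unique scalar $s$ for each pair of twins. The latter multiplies the arrows entering $e_-$ by $s$ and those leaving it by $s^{-1}$. Thus the rescalings form a torsor under a product of copies of $K^*$ indexed by a free $G$-set. By Shapiro's lemma, one of them is $G$-invariant.

It follows that $\gr(S/G)=(\gr S)/G$ is a quotient of a skewed-gentle algebra. Its ordinary and special vertices are the orbits of ordinary edges and of pairs of twins. The weights on $S/G$ have a common denominator, so $\gr(S/G)$ is a degeneration of $S/G$.
\end{proof}

\section{The Proof of the Main Theorem}\label{Proof}
Let $S\to A$ be a spherical covering with $S$ not exceptional.

(i)$\Rightarrow$(ii): The category $S$ is tame by (T1), so Lemma~\ref{Positive} applies.

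(ii)$\Rightarrow$(iii): This is Proposition~\ref{Surface}.

(iii)$\Rightarrow$(ii): The category $S$ is tame by Lemma~\ref{Graded}, so Lemma~\ref{Positive} applies again.

(ii)$\Rightarrow$(iv): This is Proposition~\ref{Degenerate}.

(iv)$\Rightarrow$(i): This follows from (T2) and (T4).

This proves Theorem~\ref{Result}. For Corollary~\ref{Standard}, let $\zeta$ be as in Lemma~\ref{Triangular}. Since $G$ is not virtually cyclic, the spherical covering $S=R/\langle\zeta\rangle$ is infinite. If $A$ is tame, then $S$ is a surface category and (iv) holds, by the theorem. Conversely, a surface category is spherical. If $R$ covers one with infinite cyclic group, then it is infinite, again because $G$ is not virtually cyclic. So any quotient algebra of it is tame by the theorem. \qed

\end{document}
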